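# A short proof of the sharp threshold theorem for bistable equations with a Robin boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lou, Zhou and Giletti proved that a bistable reaction-diffusion equation on a half-line with a Robin boundary condition has a sharp threshold between vanishing and spreading, and that the threshold solution approaches a single, possibly drifting, ground state. We give a short, self-contained proof of the full theorem under the same hypotheses. It needs neither the zero-number theorem nor a general convergence theorem, and it analyses only one threshold solution.

## 1. Introduction

Let $b\ge 0$ and consider

$$
u_t=u_{xx}+f(u)\quad(x,t>0),\qquad u(0,t)=b\,u_x(0,t),\qquad u(\cdot,0)=u_0. \tag{1}
$$

Put $F(s)=-2\int_0^s f$. We assume that, for some $0<\alpha<\theta<1$,

$$
\begin{gathered}
f\in C^1([0,\infty)),\quad f(0)=0,\quad f'(0)=-\lambda^2<0,\quad \inf_{s>1}f'(s)>-\infty,\\
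f<0\text{ on }(0,\alpha)\cup(1,\infty),\quad f>0\text{ on }(\alpha,1),\quad F(\theta)=0.
\end{gathered}\tag{F}
$$

Thus $F>0$ on $(0,\theta)$ and $F<0$ on $(\theta,1]$.

Two solutions of $v''+f(v)=0$ appear in the theorem. The *ground state* $V$ is even, decreases on $[0,\infty)$ from $V(0)=\theta$, decays exponentially, and satisfies $V'^2=F(V)$. The solution $v_*$ increases on $[0,\infty)$ from $v_*(0)=0$ to $v_*(\infty)=1$. Set

$$
Z_{\rm active}=\{z\le0: v_*(-z)=bv_*'(-z)\},\qquad Z_{\rm ground}=\{z: V(-z)=bV'(-z)\}.
$$

Let $\mathcal X$ be the set of continuous, compactly supported functions $\phi\ge0$, $\phi\not\equiv0$, on $[0,\infty)$, with the $L^\infty$ topology.

**Theorem** ([4, Theorem 1.1]). *Assume (F), let $\phi\in\mathcal X$, and let $u$ solve (1) with $u_0=\sigma\phi$. There is $\sigma^*\in(0,\infty)$ such that the following hold as $t\to\infty$.*

(i) *If $\sigma>\sigma^*$, then $u(\cdot,t)\to v_*(\cdot-z_\sigma)$ in $C^2_{\rm loc}([0,\infty))$, where $z_\sigma\in Z_{\rm active}$ is nonincreasing in $\sigma$.*

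(ii) *If $0\le\sigma<\sigma^*$, then $u(\cdot,t)\to0$ in $H^2(0,\infty)$.*

(iii) *If $\sigma=\sigma^*$, then $\|u(\cdot,t)-V(\cdot-\xi(t))\|_{H^2(0,\infty)}\to0$, where either $\xi(t)\to\infty$ or $\xi(t)\to z\in Z_{\rm ground}$.*

*Moreover, $\sigma^*$ is continuous in $(\phi,b)\in\mathcal X\times[0,\infty)$ and nonincreasing in each variable.*

### Previous results

On the whole line or in the whole space, sharp thresholds were obtained by Zlatoš [14], Du and Matano [6], Poláčik [13], and Muratov and Zhong [11]. In those settings the threshold solution does not drift to infinity.

For $b=0$ and single-peaked data, Fašangová and Feireisl [7] found the drifting ground state but left sharpness open. The full theorem is due to Chen, Lou, Zhou and Giletti [4], and to my knowledge theirs is the only proof.

That proof applies Angenent's zero-number theorem [2] to $u-v$ for steady states $v$, to $u_x$, and to a reflected difference. It uses a local convergence theorem for all solutions, whose proof is referred to [5, 6]. It bounds the energy by combining a count of local maxima with a spreading criterion of Fife–McLeod type [8]. Finally, it analyses every threshold solution and compares two of them by a sliding argument, part of which is again referred to [6].

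### What is new

The contribution is the proof, which replaces these steps by four short arguments.

1. Only the number $u(0,t)$ has to be shown to converge for general data. This follows from the maximum principle and Sard's lemma in one variable.
2. Only the *lowest* threshold solution is analysed. It is a limit of vanishing solutions, so its dissipation is finite by Fatou's lemma.
3. The identity $(u_x^2-F(u))_x=2u_xu_t$ then determines its shape. It excludes periodic profiles, makes a level set transversal, and treats finite and infinite shifts together.
4. One subsolution, built from a linear ODE, shows that every larger solution spreads.

Several ingredients are borrowed. The nodal-line argument in Lemma 1 is Matano's [10]. Approaching a threshold solution from below is familiar from blow-up problems [12]. The $H^1$ bound uses the device of Ambrosetti and Rabinowitz [1]. The energy, the reflection in Step 3 and the integration by parts in Step 4 are adapted from [4]. Linear instability is used to prove sharpness in [11, 13].

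The two further theorems of [4], on when the drift occurs and on its rate, are not treated here.

## 2. Standard facts

We freely use the comparison principle, the strong maximum principle and local Schauder estimates [9]. We write $u(t)=u(\cdot,t)$, and $\|\cdot\|$ is the norm of $L^2(0,\infty)$. Initial data for (1) lie in $\mathcal X\cup\{0\}$.

**Bounds.** Let $M\ge\max\{1,\|u_0\|_\infty\}$ and $K=\max_{[0,M]}|f'|$. Comparison with $\dot\eta=f(\eta)$ gives

$$
0\le u\le M,\qquad \limsup_{t\to\infty}\|u(t)\|_\infty\le1. \tag{2}
$$

With $g_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, the Robin heat semigroup $G_t=G_t^b$ has kernel

$$
g_t(x-y)+g_t(x+y)-2\int_0^\infty e^{-s}g_t(x+y+bs)\,ds.
$$

For $x,y>0$ the kernel is positive and at most $2g_t(x-y)$. Two solutions bounded by $M$ satisfy

$$
|u(t)-\tilde u(t)|\le e^{Kt}G_t|u_0-\tilde u_0|. \tag{3}
$$

In particular, if $u_0$ is supported in $[0,h]$, then

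$$
u(x,t)\le Me^{Kt-(x-h)^2/4t}\qquad(x\ge h). \tag{4}
$$

By Schauder estimates, $u_x,u_{xx},u_t$ are bounded and uniformly Hölder continuous for $t\ge1$. For $1\le t\le T$ they also have Gaussian decay in $x$, with constants depending only on $f,b,h,M,T$.

**Continuous dependence.** The kernel formula gives $\|G^b_t-G^{\tilde b}_t\|_{L^\infty\to L^\infty}\le|b-\tilde b|/\sqrt{\pi t}$. By Duhamel's formula, the $L^\infty$ distance $\delta(t)$ between the solutions with data $(u_0,b)$ and $(\tilde u_0,\tilde b)$ satisfies

$$
\delta(t)\le2\|u_0-\tilde u_0\|_\infty+C_T|b-\tilde b|\,t^{-1/2}+2K\int_0^t\delta(s)\,ds\qquad(0<t\le T).
$$

By Gronwall's lemma, $u(T)\in L^\infty$ depends continuously on $(u_0,b)$ for each $T>0$.

**Energy.** Define

$$
B(t)=\|u_x(t)\|^2+b\,u_x(0,t)^2,\qquad E(t)=B(t)+\int_0^\infty F(u)\,dx,\qquad \mathcal D(u)=\int_1^\infty\|u_t\|^2dt.
$$

Then $E'=-2\|u_t\|^2$. Applying (3) to time translates of $u$ gives $|u_t(t)|\le e^{K(t-s)}G_{t-s}|u_t(s)|$ for $1\le s<t$. Hence $\|u_t(t)\|^2+\|u_t(t)\|_\infty^2\le C\int_{t-2}^{t-1}\|u_t\|^2$ for $t\ge3$, and so

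$$
\mathcal D(u)<\infty\quad\Longrightarrow\quad u_t(t)\to0\ \text{ in }L^2\cap L^\infty. \tag{5}
$$

**Steady states.** For $c\in[0,1)$ let $W_c$ be the translate of $v_*$ with $W_c(0)=c$, and let $W_1\equiv1$. Then

$$
v''+f(v)=0\ \text{ and }\ 0\le v\le1\ \text{ on }[0,\infty),\quad\sup v>\theta\quad\Longrightarrow\quad v=W_{v(0)}. \tag{6}
$$

Indeed, $v'^2-F(v)$ is a positive constant. Such an orbit leaves $[0,1]$ at a finite $x$ unless the constant is $-F(1)$ and $v'\ge0$.

Fix $m\in(\theta,1)$ once and for all. The orbit through $(m,0)$ gives a steady state $\beta$ on an interval $[0,L]$, with $0\le\beta\le m=\max\beta$ and $\beta(0)=\beta(L)=0$. Extended by zero, $\beta$ is a stationary subsolution.

## 3. Two consequences of the maximum principle

**Lemma 1.** *For every solution of (1), $u(0,t)$ converges as $t\to\infty$.*

*Proof.* We may assume $b>0$. Extend $f|_{[0,M]}$ affinely to a $C^1$ function on $\mathbb R$. For $c>0$ let $v_c$ solve $v''+f(v)=0$, $v(0)=c$, $v'(0)=c/b$. Then $w=u-v_c$ satisfies

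$$
w_t=w_{xx}+q(x,t)w,\qquad|q|\le K,\qquad w(0,t)=bw_x(0,t).
$$

(a) *For each $T$ there is $R$ such that $w\ne0$ on $[R,\infty)\times[1,T]$.* If $v_c$ has a zero, it is negative from there on, and the claim is clear. Otherwise $v_c>0$ and $v_c''\le Kv_c$, so $v_c\ge ce^{-\sqrt Kx}$ by comparison. The claim then follows from (4).

(b) *For almost every $c$, the function $w(\cdot,1)$ has finitely many zeros.* Let $\rho=u(\cdot,1)$, and let $\Phi_x$ be the $C^1$ flow of $v''+f(v)=0$ in the phase plane. Let $\Gamma(x)$ be the first component of $\Phi_{-x}(\rho(x),\rho'(x))$. Then $\Gamma$ is $C^1$, and

$$
\frac{d}{dx}\Phi_{-x}(\rho,\rho')=D\Phi_{-x}\cdot\big(0,\ \rho''+f(\rho)\big).
$$

If $\rho-v_c$ has infinitely many zeros, then by (a) they accumulate at some $x$. By Rolle's theorem, $\rho=v_c$, $\rho'=v_c'$ and $\rho''=v_c''$ there. So $\Gamma(x)=c$ and $\Gamma'(x)=0$. By Sard's lemma such values $c$ form a null set.

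Now suppose that $u(0,t)$ does not converge. Choose $c$ as in (b), strictly between its lower and upper limits. There are times $1<t_1<t_2<\cdots$ at which $w(0,t_i)$ alternates in sign. Let $\Omega_i$ be the component of $\{w\neq0\}$ in $[0,\infty)\times[1,t_i]$ that contains $(0,t_i)$.

The set $\Omega_i$ meets the line $t=1$. Otherwise it is bounded by (a), and $e^{-(K+1)t}|w|$ attains a positive maximum over $\Omega_i$ at a point with $t>1$. The equation rules out $x>0$, and $|w|_x=|w|/b>0$ rules out $x=0$.

Hence a path in $\Omega_i$ joins $(0,t_i)$ to a point $(y_i,1)$. Consecutive paths are disjoint, because $w$ has opposite signs on them. Two paths in a quadrant that join interlacing pairs of boundary points must meet, so $y_i<y_{i+1}$. Thus $w(\cdot,1)$ changes sign infinitely often, contradicting (b). ∎

**Lemma 2.** *Let $U:[0,\infty)\times\mathbb R\to[0,1]$ solve $U_t=U_{xx}+f(U)$, and let $c\in[0,1]$.*

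(a) *If $U(0,\cdot)\le c$, then $U\le W_c$.*

(b) *If $U(0,\cdot)\ge c$, and either $c>\theta$ or $U\ge\beta(\cdot-r)$ for some $r\ge0$, then $U\ge W_c$.*

*Proof.* Let $S$ solve the equation for $x,t>0$ with $S(0,t)=c$. As initial datum take $1$ in (a), and take $0$ or $\beta(\cdot-r)$ in the two cases of (b). This datum is a stationary supersolution or subsolution. So $S$ is monotone in $t$ and converges to a steady state $v$ with $v(0)=c$ and $0\le v\le1$, as in [3].

In each case $\sup v>\theta$; in (a) this holds because $S\ge W_c$. By (6), $v=W_c$. Now compare $U(x,t)$ with $S(x,t+n)$ and let $n\to\infty$. ∎

## 4. Vanishing and spreading

Say that a solution $u$

- **dies** if $\|u(T)\|_\infty<\alpha$ for some $T>0$;
- **ignites** if $u(T)>m$ on an interval $[r,r+L]$ for some $T>0$ and $r\ge0$.

By continuous dependence, both conditions are open in $(u_0,b)$.

**Lemma 3.** (a) *If $u$ dies, then $\mathcal D(u)\le E(1)/2$ and $u(t)\to0$ in $H^2$.*

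(b) *If $u$ ignites, then $u(t)\to v_*(\cdot-z)$ in $C^2_{\rm loc}([0,\infty))$ for some $z\in Z_{\rm active}$.*

*Proof.* (a) For $t\ge T$ we have $u\le\|u(T)\|_\infty<\alpha$. Therefore $E(t)\ge0$, which gives the bound on $\mathcal D(u)$. Also $f(u)\le-\mu u$ for some $\mu>0$, so $u(t)\le e^{-\mu(t-T)}G_{t-T}u(T)\to0$ in $L^2$. By (5), $u_{xx}=u_t-f(u)\to0$ in $L^2$ as well.

(b) By comparison, $u\ge\beta(\cdot-r)$ for $t\ge T$. By Lemma 1, $u(0,t)$ has a limit $c$. Any sequence $t_n\to\infty$ has a subsequence along which $u(x,t+t_n)$ converges in $C^{2,1}_{\rm loc}$ to a solution $U$. It satisfies $\beta(\cdot-r)\le U\le1$ and $U(0,\cdot)=c$, so $U=W_c$ by Lemma 2. Hence $u(t)\to W_c$ in $C^2_{\rm loc}$. The limit satisfies the boundary condition, so $c<1$ and $W_c=v_*(\cdot-z)$ with $z\in Z_{\rm active}$. ∎

In particular, no solution both dies and ignites.

Let $u^\sigma$ be the solution with datum $\sigma\phi$. It dies if $\sigma\|\phi\|_\infty<\alpha$. By (F) there is $K_0$ with $f(s)\ge-K_0s$ for all $s\ge0$. Thus $u^\sigma(1)\ge\sigma e^{-K_0}G_1\phi$, and $u^\sigma$ ignites for large $\sigma$. Define

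$$
\sigma^*=\sup\{\sigma:\ u^\sigma\text{ dies}\}\in(0,\infty).
$$

By comparison, $u^\sigma$ dies for every $\sigma<\sigma^*$. This proves (ii). By openness, $u^{\sigma^*}$ neither dies nor ignites.

## 5. The threshold solution

In this section $u=u^{\sigma^*}$, and we prove (iii).

For $\sigma<\sigma^*$ the energies of $u^\sigma$ at time $1$ are uniformly bounded, so $\mathcal D(u^\sigma)\le C$ by Lemma 3(a). As $\sigma\uparrow\sigma^*$, we have $u^\sigma_t\to u_t$ pointwise for $t\ge1$, by (3) and the Schauder estimates. Fatou's lemma and (5) give

$$
u_t(t)\to0\quad\text{in }L^2\cap L^\infty. \tag{7}
$$

### Step 1. The first integral tends to zero

First,

$$
\limsup_{t\to\infty}\|u(t)\|_\infty\le\theta. \tag{8}
$$

Otherwise $u(x_n,t_n)\to s>\theta$ for some $x_n\ge0$ and $t_n\to\infty$. By (2), (6) and (7), a subsequence of $u(x_n+\cdot,t_n)$ converges locally uniformly to $W_s$. Since $W_s(\infty)=1$, the solution $u$ would ignite.

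Next, fix $\varepsilon\in(0,1)$ so small that the continuous function $(F(s)+\varepsilon sf(s))/s^2$ is positive on $[0,\alpha]$. It is also positive on $(\alpha,\theta]$, where $f>0$ and $F\ge0$. So it is at least some $\nu>0$ on a slightly larger interval than $[0,\theta]$. Integration by parts and (8) give, for large $t$,

$$
E(t)+\varepsilon\int uu_t=(1-\varepsilon)B(t)+\int\big(F(u)+\varepsilon uf(u)\big)\ge(1-\varepsilon)\|u_x\|^2+\nu\|u\|^2.
$$

The left side is at most $E(1)+\|u\|\|u_t\|$. By (7), $u(t)$ is therefore bounded in $H^1$.

Integrating $(u_x^2-F(u))_x=2u_xu_t$ from $x$ to $\infty$, we conclude that

$$
\|u_x^2-F(u)\|_\infty\le2\|u_x\|\,\|u_t\|\to0. \tag{9}
$$

### Step 2. The solution consists of finitely many slow bumps

A positive local maximum of $u(t)$ cannot lie at $x=0$, since $u(0,t)>0$ forces $u_x(0,t)>0$. So (9) gives $F(\|u(t)\|_\infty)\to0$. Since $u$ does not die, $\|u(t)\|_\infty\ge\alpha$. Together with (8), this shows that $\|u(t)\|_\infty\to\theta$.

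Let $c=\lim u(0,t)$. By (9) and the boundary condition, $c^2=b^2F(c)$, so $c<\theta$. Fix $\kappa\in(c,\theta)$ and $d>0$ with $V(d)=\kappa$.

Take $T$ large. For $t\ge T$ we have $u(0,t)<\kappa<\|u(t)\|_\infty$, and by (9), $u_x^2\ge F(\kappa)/2$ wherever $u=\kappa$. By (4) and the implicit function theorem, the level set $\{u=\kappa\}$ consists of a fixed even number of $C^1$ curves

$$
0<x_1(t)<\dots<x_{2k}(t)\qquad(t\ge T),\qquad k\ge1.
$$

By (7), $x_i'=-u_t/u_x\to0$.

Let $i$ be odd. At $x_i$ we have $u_x>0$, and $(u,u_x)\to(\kappa,\sqrt{F(\kappa)})=(V(-d),V'(-d))$. Moreover, $u_{xx}+f(u)\to0$ uniformly. Continuous dependence for ODEs therefore gives, for every $R$,

$$
\|u(t)-V(\cdot-x_i(t)-d)\|_{C^1(\{x\ge0:\ |x-x_i(t)|\le R\})}\to0. \tag{10}
$$

Hence $x_{i+1}-x_i\to2d$ for odd $i$. If $k\ge2$, it also follows that $x_3-x_1\to\infty$.

### Step 3. There is only one bump

Suppose that $k\ge2$, and put $p=x_{2k-1}$. Then $p-x_1\to\infty$, while $x_{2k}-p\to2d$. After increasing $T$, we have

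$$
2p(t)-x_1(t)>x_{2k}(t)\qquad(t\ge T). \tag{11}
$$

Extend $x_1$ to a continuous positive function on $[0,\infty)$ with $\phi(x_1(0))>0$. Then $\eta=\min_{0\le t\le T}u(x_1(t),t)$ is positive. Let $\phi$ be supported in $[0,h]$. By (4), we can choose $a>\max\{h,\ p(T),\ \max_{[0,T]}x_1\}$ such that $u<\eta$ on $[a,\infty)\times[0,T]$. Let $\tau>T$ be the first time at which $p(\tau)=a$.

We claim that

$$
u(x,t)\ge u(2a-x,t)\qquad\text{for }x_1(t)\le x\le a,\quad0\le t\le\tau.
$$

Both sides solve the equation, so it suffices to check the parabolic boundary.

- At $t=0$ the right side is zero, and at $x=a$ the two sides agree.
- At $x=x_1(t)$ with $t\le T$, the left side is at least $\eta$ and the right side is less than $\eta$.
- At $x=x_1(t)$ with $T\le t\le\tau$, the left side is $\kappa$. The right side is less than $\kappa$, because $2a-x_1>x_{2k}$ by (11).

The claim gives $u_x(a,\tau)\le0$. But $a=x_{2k-1}(\tau)$, where $u_x>0$. This contradiction shows that $k=1$.

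### Step 4. Convergence in $H^2$

Put

$$
\xi=x_1+d,\qquad V_\xi=V(\cdot-\xi),\qquad w=u-V_\xi,
$$

and note that $\xi'\to0$. Fix $R>d$ and let $A_R=\{x\ge0:|x-\xi|\ge R\}$. By (10), $w\to0$ uniformly on $\{x\ge0:|x-\xi|\le R\}$.

For large $t$ we have $u<\kappa$ on $A_R$. The maximum of $u$ over $A_R$ is attained either at $\xi\pm R$ or at a critical point. At such a critical point $F(u)=o(1)$ by (9), and so $u=o(1)$. Thus $\sup_{A_R}u\le V(R)+o(1)$. Since $R$ is arbitrary, $\|w\|_\infty\to0$.

Now fix $R>d$ so large that $f'\le-\lambda^2/2$ on $[0,2V(R)]$. For large $t$ we then have $w\,(f(u)-f(V_\xi))\le-\lambda^2w^2/2$ on $A_R$. Multiply the equation

$$
-w_{xx}=f(u)-f(V_\xi)-u_t
$$

by $w$ and integrate. This gives

$$
\|w_x\|^2+\tfrac{\lambda^2}{2}\|w\|^2\le|ww_x|(0,t)+(2K+\lambda^2)R\,\|w\|_\infty^2+\|w\|\,\|u_t\|.
$$

The right side tends to zero, since $\|w_x\|_\infty$ and $\|w\|$ are bounded. The same equation gives $\|w_{xx}\|\le K\|w\|+\|u_t\|\to0$. Hence $w\to0$ in $H^2$.

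Finally, $\xi>0$ and $V(\xi(t))=u(0,t)+o(1)\to c$. If $c=0$, then $\xi\to\infty$. If $c>0$, then $\xi$ has a finite limit $z$. The boundary condition passes to the $H^2$ limit, so $z\in Z_{\rm ground}$. This proves (iii).

## 6. Sharpness and continuity

Keep $u$, $\xi$ and $d$ as in Section 5, and let $\sigma>\sigma^*$. We show that $u^\sigma$ ignites.

**An auxiliary function.** There are $R,\mu>0$ and $\psi\in C^2([-d,R])$ such that

$$
\psi''+f'(V)\psi=\mu,\qquad\psi(-d)=0,\qquad\psi(0)>0>\psi(R). \tag{12}
$$

To see this, let $\psi_\mu$ solve this ODE with $\psi_\mu(-d)=0$ and $\psi_\mu'(-d)=1$. Since $V'$ solves the homogeneous equation, the Wronskian $\psi_0'V'-\psi_0V''$ equals the constant $\omega=V'(-d)>0$. Evaluating it at $0$ gives $\psi_0(0)=\omega/f(\theta)>0$.

On $(0,\infty)$ we have $V'<0$, and $(\psi_0/V')'=\omega/V'^2$ is bounded below by a positive constant. Hence $\psi_0(R)<0$ for some $R>0$. Both strict inequalities persist for small $\mu>0$, which proves (12).

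**A subsolution.** On the moving interval $-d\le x-\xi(t)\le R$, which lies in $(0,\infty)$, set

$$
\underline u(x,t)=u(x,t)+\varepsilon\psi(x-\xi(t)).
$$

Recall that $\xi'\to0$ and that $u-V_\xi\to0$ uniformly. By (12), there are $T,\varepsilon_0>0$ such that, for $t\ge T$ and $0<\varepsilon\le\varepsilon_0$, we have $\underline u>0$ and

$$
\underline u_{xx}+f(\underline u)-\underline u_t=\varepsilon\Big(\psi''+\xi'\psi'+\psi\int_0^1f'(u+s\varepsilon\psi)\,ds\Big)\ge\frac{\varepsilon\mu}{2}.
$$

At both ends of the interval, $\underline u\le u\le u^\sigma$. By the strong maximum principle, $u^\sigma(T)>u(T)$ on $(0,\infty)$. So $\underline u(T)\le u^\sigma(T)$ if $\varepsilon$ is small. Comparison gives $\underline u\le u^\sigma$ for all $t\ge T$, and therefore

$$
\liminf_{t\to\infty}u^\sigma(\xi(t),t)\ge\gamma:=\theta+\varepsilon\psi(0)>\theta.
$$

**Proof of (i).** By (2), $\gamma\le1$. Along some sequence $t_n\to\infty$, the functions $u^\sigma(\xi(t_n)+x,t_n+t)$ converge locally uniformly to a solution $U:[0,\infty)\times\mathbb R\to[0,1]$. Since $\xi'\to0$, we have $U(0,\cdot)\ge\gamma$. Lemma 2(b) gives $U\ge W_\gamma$. As $W_\gamma(\infty)=1$, the solution $u^\sigma$ ignites.

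Lemma 3(b) now gives the convergence in (i). By comparison the limit $v_*(\cdot-z_\sigma)$ is nondecreasing in $\sigma$, so $z_\sigma$ is nonincreasing.

**Dependence on $(\phi,b)$.** Solutions are nondecreasing in $\phi$ by comparison. They are also nondecreasing in $b$: since $u_x(0,t)\ge0$, a solution for $b$ is a subsolution for every $\tilde b\ge b$. Hence $\sigma^*$ is nonincreasing in each variable.

Let $0<\sigma_1<\sigma^*(\phi,b)<\sigma_2$. The solution with datum $\sigma_1\phi$ dies, and the one with datum $\sigma_2\phi$ ignites. Both conditions are open, so $\sigma_1\le\sigma^*(\tilde\phi,\tilde b)\le\sigma_2$ for all $(\tilde\phi,\tilde b)$ close to $(\phi,b)$. Thus $\sigma^*$ is continuous, and the theorem is proved. ∎
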